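\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\title{Seven points pierce every family of convex sets in $\R^d$ with the $(2d,2d-1)$-property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger and Debrunner found the optimal piercing bound for convex sets in $\R^d$ with the $(p,q)$-property when $p>d(p-q+1)$. The first case beyond this range is $(2d,2d-1)$, which in the plane is the $(4,3)$-problem. We show that $7$ points suffice in this case, whatever the dimension. We also show that for every $d\ge3$ their optimal bound $p-q+1$ remains valid when $p=d(p-q+1)$, provided $p-q\ge 15$.
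\end{abstract}

\section{Introduction}

Let $p\ge q\ge d+1$. A finite family $\C$ of at least $p$ nonempty convex sets in $\R^d$ has the \emph{$(p,q)$-property} when each choice of $p$ members includes $q$ with a common point. We write $\tau(\C)$ for the least number of points needed to meet all members of $\C$, and $HD_d(p,q)$ for the supremum of $\tau(\C)$ over such families. Taking $p-q+1$ pairwise disjoint sets, one of them repeated $q$ times, gives $HD_d(p,q)\ge p-q+1$.

Hadwiger and Debrunner \cite{HD} proved that equality holds whenever
\begin{equation}\label{range}
p>d(p-q+1).
\end{equation}
Their conjecture that $HD_d(p,q)$ is always finite was settled by Alon and Kleitman \cite{AK}. The first pairs that \eqref{range} leaves out are those with $p=d(p-q+1)$, and the smallest of these is $(2d,2d-1)$. In the plane this is $(4,3)$. Here Kleitman, Gy\'arf\'as and T\'oth \cite{KGT} obtained the bound $13$, McGinnis \cite{M} lowered it to $9$, and Lee \cite{L} recently showed that $HD_2(4,3)=4$.

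For $d\ge 3$, the bounds we know of for this case go through weak $\varepsilon$-nets and grow at least exponentially with $d$. We prove a bound that does not depend on the dimension.

\begin{theorem}\label{main}
For every $d\ge3$ we have $HD_d(2d,2d-1)\le 7$. The bound improves to $6$ if $d\ne5$, and to $5$ if $d$ is divisible by $3$.
\end{theorem}

From this we determine $HD_d(p,q)$ along the whole boundary of \eqref{range}, apart from $14$ values of $p-q$.

\begin{theorem}\label{exact}
Let $d\ge3$, $p>q$ and $p=d(p-q+1)$. Then $HD_d(p,q)\le p-q+6$. If $p-q\ge15$, then $HD_d(p,q)=p-q+1$.
\end{theorem}

Keller \cite{K}, building on Keller, Smorodinsky and Tardos \cite{KST}, proved the equality $HD_d(p,q)=p-q+1$ in a much wider range of $q$ once $p$ is large in terms of $d$. Her proof needs $q$ to be at least exponential in $d$, whereas Theorem \ref{exact} applies from $p=16d$ on. We do not determine $HD_d(2d,2d-1)$ exactly, and we obtain nothing for $(d+2,d+1)$, the other natural analogue of $(4,3)$.

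The proof starts from an extreme $d$-wise intersection, an idea of Hadwiger and Debrunner (see also Wegner \cite{W}). We then move a hyperplane until a covering theorem applies, in the spirit of the use of the KKM theorem in \cite{M}. Lee's planar proofs \cite{L} also use an extreme intersection, as well as fixed points and cup products. The step that removes the dimension from the bound is a signed count on a polyhedron of Farkas certificates. Besides Helly's theorem, we need the following two classical results.

\begin{theorem}[Farkas' lemma]\label{farkas}
A finite system of affine inequalities $\phi_i\le0$ has no solution if and only if some nonnegative combination of the $\phi_i$ is the constant function $1$.
\end{theorem}

\begin{theorem}[Lov\'asz's colorful Helly theorem, see \cite{B}]\label{colorful}
If each of $n+1$ finite families of convex sets in $\R^n$ has empty intersection, then one can choose a member from each family so that the chosen sets have empty intersection.
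\end{theorem}

\section{Using a moving hyperplane}

Families are finite and may have repeated members. We call a family \emph{intersecting} if its members have a common point; the empty family is intersecting. We call it \emph{$k$-scattered} if every point lies outside at least $k$ of its members. Thus $\Ss$ is $2$-scattered exactly when it stays non-intersecting after the removal of any one member.

\begin{definition}
A family of nonempty convex sets in $\R^d$ is \emph{$k$-good} if it has no $k$-scattered subfamily with at most $dk$ members.
\end{definition}

If $k=p-q+1$ and $p=dk$, then a family with the $(p,q)$-property is $k$-good. We prove our upper bounds for $k$-good families of any size. As usual we may take the members to be polytopes: choose a point common to each intersecting subfamily, and replace every member by the convex hull of the chosen points it contains. This does not change which subfamilies are intersecting.

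For $j\in[d]$ put
\[
W_j=\{z\in\R^d:\ z_1+\dots+z_d\ge1,\ \ z_i\le0\text{ for all }i\ne j\}.
\]

\begin{lemma}\label{sweep}
Let $\C$ be a family of convex polytopes in $\R^d$, some of which may be empty, but not all. There are a subfamily $\A$ with $1\le|\A|\le d$ and a point $x\in\bigcap\A$ with the following properties, where $\G$ denotes the family of members that do not contain $x$.
\begin{enumerate}
\item[(a)] Every member of $\G$ is disjoint from $\bigcap\A$.
\item[(b)] Suppose $\A=\{F_1,\dots,F_d\}$ has $d$ members. Then there are affine coordinates with origin $x$ in which the following holds. If $\U\subset\C$ contains a member of $\G$ and $\bigcap\U$ misses $W_j$, then $\U\cup(\A\setminus\{F_j\})$ is not intersecting.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonconstant affine function $u$ that is injective on the set of vertices of all intersections of members. Every nonempty intersecting subfamily then has a unique common point maximizing $u$, which we call its \emph{top}. Let $x$ be the top with the least value of $u$. Normalize $u$ so that $u(x)=0$ and $u\ge1$ at all other tops.

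Take a subfamily with top $x$. By linear programming duality and Carath\'eodory's theorem, $u=f_1+\dots+f_s$, where the $f_i$ are linearly independent affine functions vanishing at $x$, and each $f_i$ is nonpositive on some member of this subfamily. In particular $s\le d$. Let $\A$ consist of one such member for each $i$. Then $x\in\bigcap\A$ and $u\le0$ on $\bigcap\A$.

An intersecting subfamily that contains a member of $\G$ has a top different from $x$, so it has a common point with $u\ge1$. This gives (a). In (b) we have $s=d$, and we may number the functions so that $f_i\le0$ on $F_i$. Use the coordinates $z_i=f_i$. If $\U\cup(\A\setminus\{F_j\})$ were intersecting, its top would lie in $W_j\cap\bigcap\U$.
\end{proof}

A $k$-scattered family of nonempty sets has at least $k+1$ members. Hence, if the members of $\C$ are nonempty and $k\ge1$, part (a) gives:
\begin{equation}\label{step}
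\text{if $\Ss\subset\G$ is $k$-scattered, then $\Ss\cup\A$ is $(k+1)$-scattered.}
\end{equation}

\begin{lemma}\label{cone}
If $w_j\in W_j$ for all $j\in[d]$, then $\mathbf 1=(1,\dots,1)$ is a nonnegative combination of $w_1,\dots,w_d$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix with columns $w_j$. We claim that $M\mu\ge0$ implies $\mu\ge0$. Suppose that $N=\{j:\mu_j<0\}$ is nonempty. The sum $\sum_{i\in N}M_{ij}$ is at least $1$ for $j\in N$ and at most $0$ for $j\notin N$. Therefore $\sum_{i\in N}(M\mu)_i\le\sum_{j\in N}\mu_j<0$, which proves the claim. Applying it to $\pm\mu$ shows that $M$ is invertible, and then $M^{-1}\mathbf 1\ge0$.
\end{proof}

Until the end of Section 3, let $\C$ be a $2$-good family of polytopes in $\R^d$, $d\ge3$, and let $x,\A,\G$ be as in Lemma \ref{sweep}. By \eqref{step}, every subfamily of $\G$ with at most $2d-|\A|$ members is intersecting. If $|\A|<d$, then Helly's theorem gives $\tau(\C)\le2$. So we assume that $\A=\{F_1,\dots,F_d\}$ has $d$ members, and we use the coordinates of Lemma \ref{sweep}(b). We know that
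\begin{equation}\label{dwise}
\text{every $d$ members of $\G$ have a common point.}
\end{equation}

Let $Q=[0,2]^d$, and for $c\in Q$ put $h_c(z)=\langle c,z\rangle-1$. For $z\in W_j$ we have
\[
\langle c,z\rangle=c_j(z_1+\dots+z_d)+\sum_{i\ne j}(c_i-c_j)z_i .
\]
Hence $h_c>0$ on $W_j$ when $c_j=2$, and $h_c<0$ on $W_j$ when $c_j=0$.

\begin{definition}
A \emph{label} is a triple $(G,j,+)$ or $(G,j,-)$ with $G\in\G$ and $j\in[d]$. We call $G$ its \emph{member}, $j$ its \emph{color}, and the last entry its \emph{sign}.
\begin{itemize}
\item The label $(G,j,+)$ is \emph{valid at $c$} if $c_j>0$ and $h_c>0$ on $G\cap W_j$.
\item The label $(G,j,-)$ is \emph{valid at $c$} if $c_j<2$ and $h_c<0$ on $G\cap W_j$.
\end{itemize}
For $J\subset[d]$, let $\G_J(c)$ be the family of members that have a label valid at $c$ with color in $J$.
\end{definition}

Since $G\cap W_j$ is compact, each label is valid on a relatively open subset of $Q$.

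\begin{proposition}\label{unlabeled}
For every $c\in Q$, the family $\G\setminus\G_{[d]}(c)$ is intersecting.
\end{proposition}

\begin{proof}
Let $G$ have no label valid at $c$, and fix $j$. The set $G\cap W_j$ is nonempty, as otherwise one of its two labels would be valid. If $h_c>0$ on this set, then $c_j\ne0$ and $(G,j,+)$ is valid. If $h_c<0$ on it, then $c_j\ne2$ and $(G,j,-)$ is valid. So there is $w_j\in G\cap W_j$ with $\langle c,w_j\rangle=1$. In particular $c\ne0$.

By Lemma \ref{cone}, the point $y=\mathbf 1/(c_1+\dots+c_d)$ equals $\sum_j\mu_jw_j$ with $\mu_j\ge0$. Taking the inner product with $c$ gives $\sum_j\mu_j=1$. Thus $y\in G$, and $y$ does not depend on $G$.
\end{proof}

The next section is devoted to the following statement.

\begin{theorem}\label{groups}
Let $J_1,\dots,J_r$ be a partition of $[d]$ into nonempty sets of size at most $d/3$. Then there is $c\in Q$ such that each of $\G_{J_1}(c),\dots,\G_{J_r}(c)$ is intersecting.
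\end{theorem}

Given this, $\C$ is pierced by $x$, the point of Proposition \ref{unlabeled}, and one point for each $\G_{J_s}(c)$. We can take $r=\lceil d/\lfloor d/3\rfloor\rceil$. This number is $3$ when $3\mid d$, it is $5$ when $d=5$, and it is $4$ otherwise. Theorem \ref{main} follows, for all $2$-good families.

\section{Piercing each $\G_J(c)$ by one point}

We may assume that $\G$ is not intersecting, since otherwise Theorem \ref{groups} is trivial.

\subsection{Preliminary definitions and observations}

For each $G\in\G$ fix a finite system of affine inequalities $\phi\le0$ defining $G$. An \emph{index} $\iota$ is a pair consisting of a label and one of the functions $\phi$ of its member. We write $\phi_\iota$ for this function, and we speak of the member, color and sign of $\iota$. Consider the polyhedron
\[
P=\Big\{(\lambda_\iota):\ \lambda_\iota\ge0\text{ for all indices }\iota,\ \ \sum_\iota\lambda_\iota\phi_\iota\equiv1\Big\}.
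\]
For a set $L$ of labels, let $P(L)$ be the face of $P$ on which only indices with label in $L$ may be nonzero. Let $B(L)$ be the complex of bounded faces of $P(L)$. If $L\subset L'$, then $B(L)$ is a subcomplex of $B(L')$. We say that $L$ is \emph{blocking} if the members of its labels have no common point.

\begin{proposition}\label{faces}
\begin{enumerate}
\item[(a)] If $L$ is blocking, then $B(L)$ is nonempty and contractible.
\item[(b)] A point in an $m$-dimensional face of $P$ has at most $d+1+m$ nonzero coordinates.
\item[(c)] A vertex of $P$ has exactly $d+1$ nonzero coordinates. They belong to $d+1$ different members, which have no common point.
\end{enumerate}
\end{proposition}

\begin{proof}
If $L$ is blocking, then $P(L)$ is nonempty by Theorem \ref{farkas}. It contains no line, so each unbounded face is homeomorphic to a closed half-space and deformation retracts onto its relative boundary. Doing this in order of decreasing dimension retracts the convex set $P(L)$ onto $B(L)$. This proves (a).

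Part (b) holds because $P$ is cut out of an orthant by $d+1$ linear equations. The members occurring in the support of any point of $P$ have no common point, so by \eqref{dwise} there are at least $d+1$ of them. Together with (b) this gives (c).
\end{proof}

Let $\varepsilon$ be the least positive coordinate of any vertex of $P$, divided by the number of vertices. A point $\lambda$ of a bounded face is a convex combination of the vertices of that face. Hence one of these vertices, say $v$, satisfies
\begin{equation}\label{dominate}
\lambda_\iota\ge\varepsilon\quad\text{whenever }v_\iota>0.
\end{equation}
For $\lambda\in P$ and $j\in[d]$ define the signed count
\[
\psi_j(\lambda)=\sum_{\iota\text{ of color }j}\operatorname{sign}(\iota)\,\min\{1,\lambda_\iota/\varepsilon\},
\]
and write $\psi_J=(\psi_j)_{j\in J}$. This is a continuous map from $P$ to $\R^J$.

\subsection{Three lemmas}

\begin{lemma}\label{twotwo}
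Let $\T\subset\G$ be a non-intersecting family with $d+1$ members, and let $c\in Q$, $j\in[d]$. There are no four different members $G_1,G_2,G_3,G_4$ of $\T$ such that $(G_1,j,+)$, $(G_2,j,+)$, $(G_3,j,-)$ and $(G_4,j,-)$ are all valid at $c$.
\end{lemma}

\begin{proof}
Suppose there are. The family $\Ss=\T\cup(\A\setminus\{F_j\})$ has $2d$ members. If we remove a member of $\A$ from $\Ss$, what remains contains $\T$ and is not intersecting. If we remove a member of $\T$, what remains contains $\A\setminus\{F_j\}$, some $G\in\{G_1,G_2\}$ and some $G'\in\{G_3,G_4\}$. The function $h_c$ is positive on $G\cap W_j$ and negative on $G'\cap W_j$, so $G\cap G'$ misses $W_j$. By Lemma \ref{sweep}(b), what remains is again not intersecting. Thus $\Ss$ is $2$-scattered, which contradicts the assumption that $\C$ is $2$-good.
\end{proof}

\begin{lemma}\label{count}
Let $J\subset[d]$ have size $m\le d/3$. Let $L$ be a set of labels with colors in $J$, all valid at the same point $c$. Then $\psi_J$ has no zero on the $m$-skeleton of $B(L)$.
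\end{lemma}

\begin{proof}
Let $\lambda$ lie in a face of $B(L)$ of dimension at most $m$, and let $v$ be a vertex of this face satisfying \eqref{dominate}. Let $a_j$ and $b_j$ be the numbers of indices of color $j$ in the support of $v$ with sign $+$ and $-$, respectively. By Proposition \ref{faces}(c) and Lemma \ref{twotwo},
\[
\sum_{j\in J}(a_j+b_j)=d+1\qquad\text{and}\qquad\min\{a_j,b_j\}\le1\ \text{ for all }j\in J.
\]
Hence $\sum_{j\in J}|a_j-b_j|\ge d+1-2m$. The indices in the support of $v$ contribute exactly $a_j-b_j$ to $\psi_j(\lambda)$. By Proposition \ref{faces}(b), the support of $\lambda$ has at most $m$ further indices, and each contributes at most $1$ in absolute value. Therefore
\[
\sum_{j\in J}|\psi_j(\lambda)|\ge d+1-3m>0.\qedhere
\]
\end{proof}

The last lemma is a version of Lebesgue's covering theorem. It follows from the usual cup product argument, which we include.

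\begin{lemma}\label{cover}
Let $J_1,\dots,J_r$ be a partition of $[d]$ into nonempty sets. Suppose that a triangulation of $Q$ is the union of subcomplexes $X_1,\dots,X_r$, and let $Y_s$ be the $|J_s|$-skeleton of $X_s$. Let $g^s\colon Y_s\to\R^{J_s}$ be continuous maps such that for each $j\in J_s$,
\[
g^s_j(c)\le0\ \text{ if }c_j=0,\qquad g^s_j(c)\ge0\ \text{ if }c_j=2.
\]
Then some $g^s$ has a zero.
\end{lemma}

\begin{proof}
We use cohomology with coefficients in $\mathbb Z_2$. Put $m_s=|J_s|$, and let $\partial_s$ be the set of $c\in Q$ with $c_j\in\{0,2\}$ for some $j\in J_s$. The formula $\pi_s(c)=(c_j-1)_{j\in J_s}$ defines a map of pairs
\[
\pi_s\colon(Q,\partial_s)\to(\R^{J_s},\R^{J_s}\setminus\{0\}).
\]
Let $\theta_s\in H^{m_s}(Q,\partial_s)$ be the pullback of the generator. By the K\"unneth formula, $\theta_1\smile\dots\smile\theta_r$ is the nonzero element of $H^d(Q,\partial Q)$.

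Suppose that no $g^s$ has a zero. By the sign conditions, the linear homotopy from $\pi_s$ to $g^s$ has no zero on $Y_s\cap\partial_s$. So $\theta_s$ restricts to zero on $(Y_s,Y_s\cap\partial_s)$. Restriction to the $m_s$-skeleton is injective in degree $m_s$, so $\theta_s$ also restricts to zero on $(X_s,X_s\cap\partial_s)$. Hence $\theta_s$ is the image of a class in $H^{m_s}(Q,X_s\cup\partial_s)$. The product of these classes lies in $H^d(Q,Q)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{groups}}

Call a set of labels an \emph{$s$-set} if it is blocking and all its colors lie in $J_s$. For a set $L$ of labels, let $O(L)$ be the relatively open subset of $Q$ on which all of them are valid. If the theorem fails, then the sets $O(L)$, where $L$ runs over all $s$-sets and $s$ over $[r]$, cover $Q$. By the Lebesgue number lemma, we can triangulate $Q$ so finely that for every simplex, the union of the closed stars of its vertices lies in one of these sets.

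Let $V_s$ be the set of vertices whose closed star lies in $O(L)$ for some $s$-set $L$. Let $X_s$ be the subcomplex induced on $V_s$. Then $X_1\cup\dots\cup X_r$ is the whole triangulation.

Fix $s$, put $m=|J_s|$, and let $Y_s$ be the $m$-skeleton of $X_s$. For every $a\in V_s$ choose an $s$-set $L_a$ valid on the closed star of $a$. For a simplex $\sigma$ of $X_s$, let $L_\sigma$ be the union of the $L_a$ over the vertices $a$ of $\sigma$. This is an $s$-set, it is valid at every point of $\sigma$, and it increases with $\sigma$.

We construct a continuous map $\Lambda\colon Y_s\to P$ that sends each $i$-simplex $\sigma$ into the $i$-skeleton of $B(L_\sigma)$. Send each vertex $a$ to a vertex of $B(L_a)$. If $\Lambda$ is defined on the boundary of an $i$-simplex $\sigma$, then it maps this boundary into the $i$-skeleton of $B(L_\sigma)$. That skeleton is $(i-1)$-connected by Proposition \ref{faces}(a), so $\Lambda$ extends over $\sigma$.

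Put $g^s=\psi_{J_s}\circ\Lambda$. By Lemma \ref{count}, $g^s$ has no zero. For every $c\in Y_s$, all labels in the support of $\Lambda(c)$ are valid at $c$. If $c_j=0$, no label of color $j$ and sign $+$ is valid at $c$, so $g^s_j(c)\le0$. In the same way $g^s_j(c)\ge0$ if $c_j=2$. This holds for every $s$, which contradicts Lemma \ref{cover}. \qed

\section{Piercing by $p-q+1$ points}

In this section we prove Theorem \ref{exact}. The main difficulty is a family with two disjoint members. As in Keller's proof \cite{K}, we then try to place points in pairwise disjoint members so that they pierce many other members as well.

\subsection{Two lemmas}

Kaiser and Rabinovich \cite{KR} proved the next lemma with $(\lfloor\log_2(t+1)\rfloor+1)^n$ in place of $nt$, and this is the version used in \cite{K}. We need a bound that is linear in $n$.

\begin{lemma}\label{links}
Let $n,t\ge2$, and suppose that each $G$ in a finite set $\D$ is assigned convex polytopes $G^1,\dots,G^t\subset\R^n$, possibly empty. Call $\U\subset\D$ \emph{$i$-intersecting} if the sets $G^i$, $G\in\U$, have a common point. If every $\U\subset\D$ with $|\U|\le nt$ is $i$-intersecting for some $i$, then $\D=\D_1\cup\dots\cup\D_t$ with each $\D_i$ being $i$-intersecting.
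\end{lemma}

\begin{proof}
We use induction on $t$. If all the $G^t$ are empty, the claim follows from the induction hypothesis, or from Helly's theorem when $t=2$. Otherwise apply Lemma \ref{sweep} to the sets $G^t$. We obtain a point $x$ and a set $\A\subset\D$ with $|\A|\le n$.

\medskip\noindent
\textbf{Case 1.} $t\ge3$. Let $\D_t=\{G:x\in G^t\}$. If $\U\subset\D\setminus\D_t$ is nonempty and $|\U|\le n(t-1)$, then $\U\cup\A$ is not $t$-intersecting. So $\U$ is $i$-intersecting for some $i<t$, and induction applies to $\D\setminus\D_t$.

\medskip\noindent
\textbf{Case 2.} $t=2$. Let $\ell$ be a closed ray starting at $x$. If $|\A|=n$, take it in direction $\mathbf 1$ in the coordinates of Lemma \ref{sweep}(b). We claim that
\begin{equation}\label{ray}
\text{if $|\U|\le n+1$ and $\textstyle\bigcap_{G\in\U}G^2$ misses $\ell$, then $\U$ is $1$-intersecting.}
\end{equation}
Indeed, some $G^2$ with $G\in\U$ misses $x$. If $|\A|<n$, then $\U\cup\A$ is not $2$-intersecting. If $|\A|=n$, then $\bigcap_{G\in\U}G^2$ misses some $W_j$ by Lemma \ref{cone}, and Lemma \ref{sweep}(b) applies. Either way, adding at most $n-1$ elements to $\U$ gives a set that is not $2$-intersecting. This set has at most $2n$ elements, so it is $1$-intersecting.

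For $y\in\ell$, let $\D^-(y)$ and $\D^+(y)$ consist of those $G$ for which $G^2\cap\ell$ is nonempty and lies strictly before $y$, respectively strictly after $y$. Let $\ell^\pm$ be the set of $y$ for which $\D^\pm(y)$ is not $1$-intersecting. Both sets are relatively open in $\ell$.

They are also disjoint. If $y$ belonged to both, apply Theorem \ref{colorful} to the sets $G^1$, using $\D^-(y)$ once and $\D^+(y)$ for the other $n$ families. This gives a set $\U$ with $|\U|\le n+1$ that is not $1$-intersecting and meets both $\D^-(y)$ and $\D^+(y)$, contrary to \eqref{ray}.

Now $x\notin\ell^-$, and distant points of $\ell$ are not in $\ell^+$. As $\ell$ is connected, some $y\in\ell$ lies in neither set. Put $\D_2=\{G:y\in G^2\}$ and $\D_1=\D\setminus\D_2$. Let $\U\subset\D_1$ have at most $n+1$ elements. Either \eqref{ray} applies to $\U$, or $\U$ is contained in one of $\D^-(y)$ and $\D^+(y)$. In both cases $\U$ is $1$-intersecting. By Helly's theorem, so is $\D_1$.
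\end{proof}

\begin{lemma}\label{disjoint}
Let $d\ge3$ and $k\ge2$. If a $k$-good family $\C$ of polytopes in $\R^d$ has two disjoint members, then $\tau(\C)\le k$.
\end{lemma}

\begin{proof}
Let $K_1,\dots,K_t$ be a largest collection of pairwise disjoint members. Then $2\le t\le k$, because $k+1$ pairwise disjoint sets are $k$-scattered. Starting from the other members of $\C$, apply Lemma \ref{sweep} $k-t$ times, each time discarding the members that contain the point obtained. If no members are left at some stage, then $\tau(\C)\le k$. Otherwise we get points $x_1,\dots,x_{k-t}$, subfamilies $\A_1,\dots,\A_{k-t}$, and a nonempty family $\D$ of remaining members. It suffices to pierce $\D$ by $t$ points, one from each $K_i$.

We claim that
\begin{equation}\label{meets}
\text{if $\U\subset\D$ and $|\U|\le(d-1)t$, then $\textstyle\bigcap\U$ meets some $K_i$.}
\end{equation}
Suppose that $\U$ is a counterexample. By the maximality of $t$ we have $|\U|\ge2$. The family
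\[
\Ss=\{K_1,\dots,K_t\}\cup\U\cup\A_1\cup\dots\cup\A_{k-t}
\]
has at most $t+(d-1)t+d(k-t)=dk$ members. Let $z$ be any point. It lies outside at least $t$ members of $\{K_1,\dots,K_t\}\cup\U$. If $z$ is in none of the sets $\bigcap\A_i$, it also lies outside one member of each $\A_i$. Otherwise, by Lemma \ref{sweep}(a), $z$ is in exactly one of these sets and lies outside all members of $\U$. It then lies outside at least $(k-t-1)+2+(t-1)=k$ members of $\Ss$. So $\Ss$ is $k$-scattered, a contradiction. This proves \eqref{meets}.

Since $d+1\le2(d-1)$, Helly's theorem and \eqref{meets} give a point $o\in\bigcap\D$. If $o$ lies in some $K_i$, we are done. Otherwise, for each $i$ choose a hyperplane $H_i$ strictly separating $o$ from $K_i$. For $G\in\D$, let $G^i$ be the central projection of $G\cap K_i$ from $o$ to $H_i$. This is a convex polytope in $H_i\cong\R^{d-1}$, possibly empty.

If a ray from $o$ meets $G\cap K_i$, then $G$ contains the first point of $K_i$ on this ray. Consequently a nonempty subfamily of $\D$ has a common point in $K_i$ if and only if its sets $G^i$ have a common point. By \eqref{meets}, Lemma \ref{links} applies with $n=d-1$, and it provides the $t$ points.
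\end{proof}

\subsection{Proof of Theorem \ref{exact}}

Put $k=p-q+1$, and let $\C$ be a $k$-good family of polytopes. We must show that $\tau(\C)\le k+5$ for $k\ge2$, and that $\tau(\C)\le k$ for $k\ge16$. For $k\ge3$, the members that miss the point $x$ of Lemma \ref{sweep} form a $(k-1)$-good family, by \eqref{step}. So both statements follow by induction from their first cases. The case $k=2$ was proved in Sections 2 and 3.

Let $k=16$. By Lemma \ref{disjoint}, we may assume that every two members of $\C$ intersect. As long as possible, remove from $\C$ a $2$-scattered subfamily with at most $2d$ members. This can be done at most seven times, since eight such subfamilies together would be $16$-scattered and have at most $16d$ members. What remains is $2$-good, so it is pierced by $7$ points.

At most $14d$ members were removed, so they do not form a $16$-scattered family. Thus one point lies in all but at most $15$ of them. These last members can be pierced two at a time, by $8$ points. Altogether $\tau(\C)\le7+1+8=16$. \qed

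\end{document}
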